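\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\def\Q{\mathbf Q}\def\Z{\mathbf Z}\def\B{\mathbf B}\def\PP{\mathbf P}
\def\BB{\mathbb B}\def\LL{\mathbb L}\def\OO{\mathcal O}\def\OB{\mathcal O\mathbb B}
\def\sd{\mathcal D}\def\sa{\mathcal A}\def\sh{\mathcal H}\def\sr{\mathcal R}
\def\R{\mathrm R}\def\rg{\mathrm R\Gamma}\def\wh{\widehat}\def\wt{\widetilde}
\def\dr{\mathrm{dR}}\def\pdr{\mathrm{pdR}}\def\pFF{\mathrm{pFF}}\def\FF{\mathrm{FF}}
\def\hk{\mathrm{HK}}\def\st{\mathrm{st}}\def\nr{\mathrm{nr}}\def\sm{\mathrm{sm}}
\def\ATVS{\mathrm{ATVS}}\def\cl{\mathrm{cl}}\def\tr{\mathrm{tr}}\def\gr{\mathrm{gr}}
\def\RHom{\mathrm{RHom}}\def\uHom{\mathrm R\underline{\mathrm{Hom}}}
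\def\iHom{\mathrm R\mathcal Hom}\def\Rc{\mathbb R_{\mathrm{pro\acute et},c}}
\DeclareMathOperator{\Spa}{Spa}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[$C_{\st}$-conjecture with coefficients]{The $C_{\st}$-conjecture with compact support: coefficients, families, and varieties with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez, Gilles, Li and Nizio\l{} recover the de Rham and Hyodo--Kato cohomology of a smooth partially proper rigid analytic variety from its compactly supported $p$-adic pro-\'etale cohomology. We prove the de Rham formula for every smooth morphism of smooth varieties and every $\Q_p$-local system, with no properness assumption. For constant coefficients we show, unconditionally, that it is multiplicative. For locally semistable coefficients, on any smooth variety that is quasi-compact or has de Rham cohomology of finite rank, we show that the Hyodo--Kato formula defines a $(\varphi,N,G_K)$-structure on de Rham cohomology, given locally by log-crystalline cohomology.
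\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a finite extension $K$ of $\Q_p$, with absolute Galois group $G_K$. Let $C$ be the completion of $\overline K$ and let $C^{\nr}$ be the maximal unramified extension of $\Q_p$ in $\overline K$.

\subsection{Motivation}
\subsubsection{Conjecture $C_{\st}$ with compact support}
Let $X$ be a smooth partially proper rigid analytic variety over $K$, of dimension $d$. Following a conjecture from \cite{CGN3}, Colmez, Gilles, Li and Nizio\l{} \cite{CGLN} prove that
\begin{align}
F^\bullet\rg_{\dr}(X)&\simeq\uHom_{\ATVS}(\Rc(X_C,\Q_p(d))[2d],F^\bullet\BB_{\pdr}),\label{old1}\\
\rg_{\hk}(X_C)&\simeq\uHom^{\sm}_{\ATVS}(\Rc(X_C,\Q_p(d))[2d],\BB_{\pFF}),\label{old2}
\end{align}
the second formula when de Rham cohomology has finite rank. Here ATVS is their category of Arithmetic Topological Vector Spaces, $\B_{\pdr}=\B_{\dr}[\log t]$, and $\B_{\pFF}$ is a Galois acyclic substitute for $\B_{\st}$. Filtrations are indexed by $\Z\cup\{-\infty\}$. Under a hypothesis on traces, they also obtain a multiplicative form of these formulas on the Fargues--Fontaine curve \cite[\S5.5]{CGLN}.

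Their proof combines the basic comparison theorem with Poincar\'e duality for de Rham and Hyodo--Kato cohomology. This ties it to constant coefficients, to a point as base, and to varieties without boundary; the closed unit disc, for instance, is excluded. In the proper case, by contrast, the de Rham comparison theorem is known in families and with de Rham coefficients \cite{Sch13}.

\subsubsection{Duality}
Poincar\'e duality for $p$-adic pro-\'etale cohomology, viewed as a sheaf on perfectoid spaces and dualized into $\Q_p$, is proved for smooth partially proper varieties and constant coefficients in \cite{CGN2}, \cite{ALBM}, and for smooth proper morphisms and local systems in \cite{ALBM}, \cite{LNRZ}. The paper \cite{ALBM} derives it from a six-functor formalism on the Fargues--Fontaine curve. We will need a duality for Huber's compactly supported cohomology with values in general period sheaves.

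\subsection{Main theorems}
Let $f:X\to Y$ be a smooth morphism of smooth rigid analytic varieties over $K$ and let $\LL$ be a $\Q_p$-local system on $X$. We write $\R f_!\LL$ for its cohomology with proper supports, seen as a $v$-sheaf on $Y$ (Section~\ref{supports}). If $Y=\Spa(K)$, it defines an ATVS $\Rc(X_C,\LL)$, which is the one of \cite{CGLN} when $X$ is partially proper and $\LL=\Q_p(r)$.

To $\LL$ is attached a filtered vector bundle with integrable connection $D_{\pdr}(\LL)$ (Proposition~\ref{Dpdr}). Its rank is the number of integral Sen weights of $\LL$, and it equals $D_{\dr}(\LL)$ if $\LL$ is de Rham. Set
$$F^\bullet\rg_{\dr}(X/Y,\LL):=\rg\big(X,F^\bullet(D_{\pdr}(\LL)\otimes\Omega^\bullet_{X/Y})\big).$$

\begin{theorem}[Conjecture $C_{\st}$: de Rham part]\label{mainA}
Let $f:X\to Y$ be a smooth morphism, of pure relative dimension $d$, of smooth rigid analytic varieties over $K$. Let $\LL$ be any $\Q_p$-local system on $X$.
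\begin{enumerate}
\item There is a natural quasi-isomorphism of filtered solid complexes
$$F^\bullet\rg_{\dr}(X/Y,\LL)\simeq\uHom_Y\big(\R f_!\LL^\vee(d)[2d],F^\bullet\OB_{\pdr,Y}\big).$$
It is $\OO_Y$-linear, compatible with restriction to open subsets of $Y$, and takes the Gauss--Manin connection to the connection of $\OB_{\pdr,Y}$. For $Y=\Spa(K)$ it reads
$$F^\bullet\rg_{\dr}(X,\LL)\simeq\uHom_{\ATVS}\big(\Rc(X_C,\LL^\vee(d))[2d],F^\bullet\BB_{\pdr}\big).$$
\item The complex $\R f_!\Q_p(d)[2d]$ is a cocommutative coalgebra for the completed tensor product of Section~\ref{admdef}. For $\LL=\Q_p$, the quasi-isomorphism in {\rm(1)} is one of filtered $E_\infty$-algebras.
\end{enumerate}
\end{theorem}

We call $\LL$ \emph{locally semistable} if it is semistable on a basis of the \'etale site made of semistable charts (Definition~\ref{lst}). The constant local system is locally semistable by \cite{Har}.

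\begin{theorem}[Conjecture $C_{\st}$: Hyodo--Kato part]\label{mainB}
Let $X$ be a smooth rigid analytic variety over $K$ of pure dimension $d$ and let $\LL$ be locally semistable. Consider the solid $C^{\nr}$-complex, with actions of $\varphi$, $N$ and $G_K$,
$$\mathbf D(X,\LL):=\uHom^{\sm}_{\ATVS}\big(\Rc(X_C,\LL^\vee(d))[2d],\BB_{\pFF}\big).$$
\begin{enumerate}
\item If $X$ is quasi-compact, or if $\rg_{\dr}(X,\LL)$ has cohomology of finite rank, there is a natural $G_K$-equivariant quasi-isomorphism
$$\mathbf D(X,\LL)\otimes_{C^{\nr}}\overline K\simeq\rg_{\dr}(X,\LL)\otimes_K\overline K.$$
\item If $X$ is a semistable chart over $K$ and $\LL$ is associated with the log $F$-isocrystal $E$, then $\mathbf D(X,\LL)$ is the scalar extension to $C^{\nr}$ of the Hyodo--Kato complex $\rg_{\hk}(X,E)$, compatibly with Frobenius and monodromy.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) Formula \eqref{old1} is the case of Theorem~\ref{mainA}(1) where $Y=\Spa(K)$, $\LL=\Q_p$, and $X$ is partially proper. In general $\LL$ need not be de Rham and need not have a lattice. Part (2) bypasses the trace hypothesis of \cite{CGLN}; we do not verify that hypothesis.

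(2) In the setting of \eqref{old2}, $\mathbf D(X,\Q_p)$ is $\rg_{\hk}(X_C)$. Outside that setting, Theorem~\ref{mainB} says that $\mathbf D(X,\LL)$ has the local values and the comparison isomorphism expected of Hyodo--Kato cohomology. We do not compare it with other global constructions.

(3) By \cite{Har} and \cite{GY}, a local system that becomes semistable at all classical points on an \'etale cover is locally semistable. Potential semistability of de Rham local systems is the subject of the recent monodromy theorems of \cite{DMY} and \cite{Du}. We do not use them, and keep local semistability as a hypothesis.
\end{remark}

\subsection{Outline of the proof}
We apply duality on the \'etale side first, and compare with de Rham cohomology afterwards.

\begin{theorem}[Duality]\label{duality}
Let $f$ and $\LL$ be as in Theorem~\ref{mainA}. For every admissible complex $P$ of $v$-sheaves on $Y$ there is a quasi-isomorphism, natural in $P$,
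$$\iHom(\R f_!\LL(d)[2d],P)\simeq\R f_*(\LL^\vee\otimes f^*P).$$
\end{theorem}

Admissible means, in essence, that this holds for the projective line and for quasi-compact open immersions. The condition is stable under limits and bounded below filtered colimits, so it is easy to check for period sheaves. The key step is duality for $\PP^1$ with \emph{arbitrary} admissible coefficients. The idea of deducing it from the projective bundle formula and blow-up excision comes from the work of Annala--Hoyois--Iwasa \cite{AHI} and Tang \cite{Tang} on motivic spectra. The use of the class of the diagonal follows \cite{Zav} and \cite{LRZ}.

It then remains to compute the ordinary cohomology of $\LL\otimes f^*\OB_{\pdr,Y}$ and of $\LL\otimes\BB_{\pFF}$. For the first we use relative Sen theory \cite{LZ}, \cite{Shi}. For the second we use a toric computation as in \cite{CK}, and a version for complexes of Banach spaces of Dwork's trick, in the spirit of \cite{Bei} and \cite{CN4}.

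\subsubsection*{Organization of the paper}
Section 2 introduces admissible sheaves and treats the projective line. Theorems \ref{duality}, \ref{mainA} and \ref{mainB} are proved in Sections 3, 4 and 5 respectively.

\subsubsection*{Notation and conventions}
As in \cite{CGLN}, varieties are separated, taut and countable at infinity, and a cut-off cardinal is fixed. We identify varieties with their diamonds. For a diamond $S$ over $K$, $\sd(S)$ is the derived $\infty$-category of $\underline{\Z}_p$-modules on the $v$-site of $S$ \cite{Sch17}. We write $(-)^\wedge$ for derived $p$-completion. All functors are derived, and we often omit $\R$.

For $g:S'\to S$, the functor $g^*$ is restriction to a slice topos. So it has a left adjoint $g_\natural$ as well as a right adjoint $g_*$. Both commute with arbitrary base change, and $g_\natural$ satisfies the projection formula. The condensed structure on $\rg(S,P)$ is $\Sigma\mapsto\rg(S\times\Sigma,P)$, for $\Sigma$ profinite, and $\uHom_S(A,P):=\rg(S,\iHom(A,P))$.

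\section{Admissible sheaves}
In this section we isolate a class of $v$-sheaves for which the projective line satisfies duality.

\subsection{Definition and examples}\label{admdef}
Let $h=c_1(\OO(1))\in H^2(\PP^1_K,\Z_p(1))$.

\begin{definition}
A complex $P\in\sd(S)$ is \emph{admissible} if, for every affinoid perfectoid $T\to S$:
\begin{itemize}
\item[(A1)] $(1,h):\rg(T,P)\oplus\rg(T,P(-1))[-2]\to\rg(\PP^1_T,P)$ is a quasi-isomorphism;
\item[(A2)] $\RHom_T((j_\natural\Z_p)^\wedge,P)\to\rg(V,P)$ is a quasi-isomorphism for every quasi-compact open $j:V\to T$.
\end{itemize}
\end{definition}

Each condition says that $\RHom_T(N,P)=0$ for certain $N\in\sd(T)$, and the family of these $N$ is stable under pullback in $T$. It is therefore equivalent to the vanishing of the sheaves $\iHom(N,P|_T)$. So each condition is $v$-local and is preserved by cones, limits, $\iHom(A,-)$, $g^*$ and $g_*$.

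The inclusion of the category $\sa(S)$ of admissible complexes in $\sd(S)$ has a left adjoint $A\mapsto A^{\rm ad}$. A \emph{local equivalence} is a map inverted by it or, equivalently, by $\iHom(-,P)$ for all admissible $P$. By adjunction, local equivalences are preserved by colimits, $A\otimes-$, $g^*$ and $g_\natural$. This has three consequences:
\begin{itemize}
\item $(-)^{\rm ad}$ commutes with $g^*$, and being a local equivalence is $v$-local;
\item $\sa(S)$ has a tensor product $A\wh\otimes A':=(A\otimes A')^{\rm ad}$, for which $(-)^{\rm ad}$ is symmetric monoidal;
\item on admissible complexes $g^*$ has the left adjoint $g_\#:=(g_\natural-)^{\rm ad}$, which satisfies base change and the projection formula.
\end{itemize}

\begin{lemma}\label{examples}
\begin{enumerate}
\item Each of {\rm(A1)}, {\rm(A2)} is preserved by filtered colimits in $\sd^{\geq n}(S)$.
\item If $B$ is $p$-complete and $B/p$ is an \'etale sheaf, then $B$ is admissible. In particular, $\Z_p$- and $\Q_p$-local systems are admissible.
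\item The sheaves $\wh\OO$, $\BB_I$ and $\BB_{\pFF}$ are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The cohomology of a qcqs diamond commutes with such colimits, which settles (A1). The sheaf $j_\natural(\Z/p^m)$ is represented by $T\sqcup(V\times(\Z/p^m\smallsetminus0))$, so $G:=(j_\natural\Z_p)^\wedge$ is a qcqs diamond. The Mac Lane resolution, recalled in \cite[\S2.2.3]{CGLN}, resolves $G$ by direct summands of finite sums of sheaves $\Z_p[\Z_p^a\times G^b]$. Hence $\RHom_T(G,-)$ commutes with our colimits too.

(2) Every $p$-complete complex satisfies (A2). For (A1) we may assume that $B$ is an \'etale $\mathbf F_p$-sheaf and that $T$ is strictly totally disconnected. The $v$-cohomology of $B$ is its \'etale cohomology, which is continuous under cofiltered limits \cite[\S14]{Sch17}. Passing to stalks on $|T|$, we may assume $T=\Spa(C',C'^+)$ with $C'$ algebraically closed. For $\pi:\PP^1_T\to T$, Huber's projection formula, valid for all torsion coefficients, gives $\pi_*\pi^*B\simeq B\otimes\pi_*\mathbf F_p$ on $T_{\text{\'et}}$ \cite[Th.~5.5.9]{Hub}. By comparison with the algebraic projective line \cite[Th.~3.7.2]{Hub}, $\pi_*\mathbf F_p\simeq\mathbf F_p\oplus\mathbf F_p(-1)[-2]$.

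(3) We may work over $C$. The \v Cech complex of an affinoid perfectoid pro-\'etale cover of $\PP^1_C$ and the primitive comparison theorem \cite[Th.~5.1]{Sch13} give almost isomorphisms
$$\rg(\PP^1_T,\OO^+/p)\simeq\rg(\PP^1_C,\OO^+/p)\otimes_{\OO_C/p}\OO^+(T)/p\simeq\rg(\PP^1_C,\mathbf F_p)\otimes\OO^+(T)/p .$$
So (A1) almost holds for $\OO^+/p$, hence for $\wh\OO^+$ and $\wh\OO^{\flat+}$.

For compact $I$ we have $\BB_I=\mathbb A_I[1/[b]]$. Here $\mathbb A_I$ is the $[b]$-adic completion of $\mathbb A_{\inf}[x,y]/([b]y-p,\,xy-[a/b])$, for suitable pseudo-uniformizers $b\mid a$ of $C^\flat$. As $\mathbb A_I/[b]$ is a direct sum of copies of $\wh\OO^{\flat+}/b$, (A1) almost holds for $\mathbb A_I$. Moreover $\wh\OO^+$ and $\mathbb A_I$ are $p$-complete. By (1), $\wh\OO$ and $\BB_I$ are admissible, and by passing to the limit so is $\BB_I$ for open $I$.

Finally, $\BB_{\pFF}$ is a filtered colimit of sheaves $t^{-n}\lim_I\BB^{I,\leq m}_{{\rm uni},L}$, where $\BB^{I,\leq m}_{{\rm uni},L}$ is finite free over $\BB_I$ and $\R^1\lim_I$ vanishes \cite[\S2.1.2, \S2.1.4]{CGLN}.
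\end{proof}

\subsection{The projective line}
Write $\mathbf 1=\Z_p$. Let $\Delta$ be the diagonal of $Z:=\PP^1_K\times\PP^1_K$.

\begin{lemma}\label{gysin}
The map $c_1(\OO(\Delta)):\mathbf 1(-1)[-2]\to\mathbf 1$ lifts to a map $\gamma:\mathbf 1(-1)[-2]\to\Delta_\#\mathbf 1$ in $\sa(Z)$.
\end{lemma}
\begin{proof}
Let $Q$ be the cone of $\Delta_\#\mathbf 1\to\mathbf 1$ and let $e\in H^0(Z,Q)$ be the image of $1$. Then $Q$ is admissible, and $\Delta^*Q=0$ by base change. Put $\mathcal L=\OO(\Delta)$, with its canonical section $s$. We must show that $c_1(\mathcal L)e=0$.

Let $P_0=\PP^1_Z$ and let $P_1$ be the bundle of lines in $\OO\oplus\mathcal L$. Set
$$W=\{([x:y],[x':y'])\mid xy'=syx'\}\subset P_0\times_ZP_1 .$$
The projection $W\to P_0$ is proper and surjective, hence a $v$-cover, and it is an isomorphism away from $\Delta$. Each term of its \v Cech nerve is the union of two Zariski closed subsets: the diagonal copy of $W$, and the part over $\Delta$. These form a $v$-cover by subobjects, and $Q$ vanishes on the second one. By Mayer--Vietoris, each term has the same $Q$-cohomology as its diagonal. Thus $\rg(P_0,Q(1))\simeq\rg(W,Q(1))$.

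The sections $\sigma_0=([1:0],[1:0])$ and $\sigma_\infty=([0:1],[0:1])$ of $W\to Z$ lift constant sections of $P_0$. By (A1), they induce the same map $H^2(W,Q(1))\to H^2(Z,Q(1))$. On the class $c_1(\OO_{P_1}(-1))e$, they give $0$ and $c_1(\mathcal L)e$ respectively.
\end{proof}

Let $\pi:(\PP^1)^d_S\to S$ be the projection. For admissible $P$, iterating (A1) decomposes $\pi_*\pi^*P$ according to monomials in $h_1,\dots,h_d$. Let $\tr_P:\pi_*\pi^*P(d)[2d]\to P$ be the coefficient of $h_1\cdots h_d$.

\begin{proposition}\label{P1}
Let $B$ be admissible on $(\PP^1)^d_S$ and let $P$ be admissible on $S$. Then $\phi\mapsto\tr_P\circ\pi_*\phi$ is a quasi-isomorphism
$$\RHom(B,\pi^*P)\simeq\RHom(\pi_*B(d)[2d],P).$$
\end{proposition}
\begin{proof}
By induction we may assume $d=1$. We work in the categories $\sa(-)$ and first show that $G:=\pi_\#(-1)[-2]$ is right adjoint to $\pi^*$.

Condition (A1) says that the adjoints of $1$ and $h$ give an isomorphism $\pi_\#\mathbf 1\simeq\mathbf 1\oplus\mathbf 1(1)[2]$. Let $\eta:\mathbf 1\to G\mathbf 1$ be the inclusion of the second summand. With $p_1,p_2$ the projections of $\PP^1_S\times_S\PP^1_S$, define
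\begin{gather*}
\eta\wh\otimes P:\ P\to G\pi^*P,\\
\pi^*GB=p_{1\#}p_2^*B(-1)[-2]\xrightarrow{\ \gamma\ }p_{1\#}(\Delta_\#\mathbf 1\wh\otimes p_2^*B)=B .
\end{gather*}
By the projection formula, the two triangle composites are $v_1\wh\otimes\pi^*P$ and $G(v_2\wh\otimes B)$, where
$$v_i:\ \mathbf 1\xrightarrow{\pi^*\eta}p_{i\#}\mathbf 1(-1)[-2]\xrightarrow{p_{i\#}\gamma}p_{i\#}\Delta_\#\mathbf 1=\mathbf 1 .$$
The composite $p_{i\#}\Delta_\#\mathbf 1\to p_{i\#}\mathbf 1\to\mathbf 1$ is the identity. So $p_{i\#}\gamma$ is the adjoint of $c_1(\OO(\Delta))=p_1^*h+p_2^*h$, and $v_i$ is the coefficient of the fibre class in this sum. Thus $v_i=1$, and we have an adjunction.

Hence $\pi_*(1)[2]\simeq\pi_\#$, which is left adjoint to $\pi^*$. The counit $\pi_*\pi^*P(1)[2]\to P$ is given on the two summands of (A1) by the composites of $\eta$ with the adjoints of $1$ and of $h$. These are $0$ and the identity, so the counit is $\tr_P$.
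\end{proof}

\section{Duality}
In this section $f:X\to Y$ and $\LL$ are as in Theorem~\ref{mainA}.

\subsection{Cohomology with proper supports}\label{supports}
We use the canonical compactifications of \cite[\S18]{Sch17}. For morphisms of varieties these are Huber's universal compactifications.

\begin{lemma}\label{etale}
Let $g:U\to S$ be a quasi-compact separated \'etale map of diamonds, with canonical compactification $U\xrightarrow{j}\overline U\xrightarrow{\bar g}S$.
\begin{enumerate}
\item For a $\Z_p$-local system $\Lambda$ on $U$, we have $(g_\natural\Lambda)^{\rm ad}\simeq(g_\natural\Lambda)^\wedge$.
\item For a torsion \'etale sheaf $A$ on $U$, we have $g_\natural A\simeq\bar g_*j_\natural A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map in (2) is adjoint to the inclusion of the summand of $g^*\bar g_*j_\natural A$ given by the graph of $j$, which is open and closed in $U\times_S\overline U$.

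For both claims we may assume that $S$ is strictly totally disconnected. Then $U$ is a finite disjoint union of quasi-compact opens of $S$, and $\Lambda$ is trivial. So we may assume that $U$ is open in $S$. Now (1) follows from (A2) and Lemma~\ref{examples}(2). For (2), it suffices to compare global sections. The space $\overline U$ is the intersection of the open and closed subsets $S'\supset U$ of $S$, and $g_\natural A$ vanishes off each $S'$. Therefore
$$\rg(\overline U,j_\natural A)=\colim_{S'}\rg(S',g_\natural A)=\rg(S,g_\natural A).\qedhere$$
\end{proof}

Let $X\subset\overline X\xrightarrow{\bar f}Y$ be the compactification of $f$. Let $\mathcal U$ be the set of quasi-compact opens of $X$ on which $\LL$ has a lattice. They cover $X$ \cite[Prop.~8.4.6]{KL}. For $U\in\mathcal U$, with lattice $\Lambda$ and inclusion $j_U:U\to\overline X$, set
$$f_{U!}\Lambda:=\lim_n\bar f_*j_{U\natural}(\Lambda/p^n),\qquad f_{U!}\LL:=(f_{U!}\Lambda)[1/p].$$
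The sections of $f_{U!}\Lambda$ over an affinoid perfectoid $T\to Y$ are the usual $p$-adic \'etale cohomology of $U_T$ with supports proper over $T$. Two lattices on $U$ are commensurable, so $f_{U!}\LL$ does not depend on $\Lambda$. It is covariant in $U$ and satisfies Mayer--Vietoris. It thus extends to a cosheaf on $X$, whose value on $X$ is
$$\R f_!\LL:=\colim_{U\in\mathcal U}f_{U!}\LL .$$

\begin{lemma}\label{pp}
If $f$ is partially proper, then $\R f_!\LL\simeq\colim_Zf_*\underline\Gamma_Z\LL$. Here $Z$ runs through the quasi-compact closed subsets of $X$, and $\underline\Gamma_Z$ denotes derived sections with support in $Z$.
\end{lemma}
\begin{proof}
We have $\overline X=X$. For a quasi-compact open $W$, put $\LL_W=(j_{W\natural}\LL)^{\rm ad}$. It equals $\LL$ on $W$ and vanishes off the closure of $W$, which is quasi-compact. The functor $W\mapsto f_*\LL_W$ satisfies Mayer--Vietoris, and it agrees with $f_{W!}\LL$ on $\mathcal U$ by Lemma~\ref{etale}(1). Hence $\R f_!\LL=\colim_Wf_*\LL_W$. Now compute $\colim_{W,Z}f_*\underline\Gamma_Z\LL_W$ in the two possible orders.
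\end{proof}

\subsection{The comparison morphism}
Let $q:M\to Y$ be smooth of pure relative dimension $d$, with compactification $M\xrightarrow{j}\overline M\xrightarrow{\bar q}Y$. The diagonal of $M\times_YM$ has a cycle class $\Delta_*\Z/p^n\to\Z/p^n(d)[2d]$, compatible with \'etale pullback \cite[\S3]{LRZ}. By purity \cite[Th.~3.9.1]{Hub}, the space of such maps is discrete, so these classes define a unique class with $\Z_p$-coefficients. The graph $\delta:M\to M\times_Y\overline M$ of $j$ is closed and lies in $M\times_YM$. We can therefore view this class as a map
$$\cl_\delta:\delta_*\Z_p\to\Z_p(d)[2d].$$

Let $B\in\sd(\overline M)$ be as in Lemma~\ref{examples}(2). Then $\delta_*j^*B\simeq(\delta_*\Z_p\otimes p_2^*B)^\wedge$: modulo $p$, this is the projection formula for \'etale sheaves and a closed immersion. So $\cl_\delta$ induces a map $\delta_*j^*B\to p_2^*B(d)[2d]$. Applying $p_{1*}$ we obtain, functorially in $B$,
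$$\beta_B:\ j^*B\to p_{1*}p_2^*B(d)[2d]=q^*\bar q_*B(d)[2d].$$

Let $U\in\mathcal U$, with lattice $\Lambda$, and let $g:U\to M$ be \'etale over $Y$. Take $B=((jg)_\natural\Lambda)^\wedge$. As $\overline M$ is partially proper over $Y$, the compactifications of $U$ over $\overline M$ and over $Y$ agree. So $\bar q_*B\simeq f_{U!}\Lambda$ by Lemma~\ref{etale}(2). The composite of $g_\natural\Lambda\to j^*B$ with $\beta_B$ is adjoint to a map
$$\cl_U:\ f_{U\natural}\Lambda\to f_{U!}\Lambda(d)[2d].$$

\begin{lemma}\label{indep}
The map $\cl_U$ does not depend on $(M,g)$.
\end{lemma}
\begin{proof}
Its adjoint on $U$ is obtained from the class of the graph of $g$ in $U\times_Y\overline M$, where $p_2^*B$ is the completion of $(1\times jg)_\natural p_2^*\Lambda$. That class pulls back along $1\times jg$ to the class of $U\times_MU$ in $U\times_YU$. The diagonal $\Delta_U$ is open and closed in $U\times_MU$, and the map $\Lambda\to g^*j^*B$ is the inclusion of the corresponding summand.

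So the adjoint of $\cl_U$ is obtained by applying $p_{1*}(1\times jg)_\natural$ to the maps $\Delta_{U*}\Lambda/p^n\to p_2^*\Lambda/p^n(d)[2d]$ given by the class of $\Delta_U$, and passing to the limit. By Lemma~\ref{etale}(2), this functor is the same for $(M,g)$ as for $(U,{\rm id})$.
\end{proof}

Taking $M=X$ shows that $\cl_U$ is functorial in $(U,\Lambda)$. Invert $p$ and take the colimit over the covering sieve $\mathcal U$. This gives
$$\cl_f:\ f_\natural\LL\to\R f_!\LL(d)[2d].$$

\subsection{The duality theorem}
Since $\iHom(f_\natural\LL,P)=f_*(\LL^\vee\otimes f^*P)$, Theorem~\ref{duality} follows from the next statement.

\begin{theorem}\label{loceq}
The map $\cl_f$ is a local equivalence.
\end{theorem}
\begin{proof}
It suffices to treat each $\cl_U$. By Mayer--Vietoris, we may assume that $U$ has an \'etale map $g$ to $M=(\PP^1)^d_Y$. Let $\pi:M\to Y$ be the projection and let $B=(g_\natural\Lambda)^\wedge$. By Lemma~\ref{indep}, $\cl_U$ is the composite
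$$\pi_\natural g_\natural\Lambda\to\pi_\natural B\to\pi_*B(d)[2d],$$
the second map being adjoint to $\beta_B$. The first map is a local equivalence by Lemma~\ref{etale}(1).

For the second, we must show that, for admissible $P$, the map
$$\RHom(\pi_*B(d)[2d],P)\to\RHom(B,\pi^*P),\qquad\psi\mapsto\pi^*\psi\circ\beta_B,$$
is a quasi-isomorphism. Both $B$ and $\pi_*B$ are admissible. Follow our map by the quasi-isomorphism of Proposition~\ref{P1}. By naturality of $\tr$, the result is precomposition with a twist of the endomorphism $\tr_{\pi_*B}\circ\pi_*\beta_B$ of $\pi_*B$.

Under $\pi_*\pi^*\pi_*B=\pi_*p_{2*}p_2^*B$, this endomorphism is $\pi_*$ of
$$B=p_{2*}\Delta_*B\to p_{2*}p_2^*B(d)[2d]\xrightarrow{\ \tr_B\ }B .$$
As $B\to p_{2*}p_2^*B\to p_{2*}\Delta_*B$ is the identity, the first arrow is pullback followed by cup product with the class of the diagonal. Modulo $p$, this class is $\prod_i(p_1^*h_i+p_2^*h_i)$, in which $p_1^*(h_1\cdots h_d)$ has coefficient $1$. So our endomorphism is invertible modulo $p$, hence invertible.
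\end{proof}

\subsection{Passage to Arithmetic Topological Vector Spaces}\label{atvs}
A $v$-hypersheaf is a hypersheaf on the big pro-\'etale site, and this inclusion preserves internal Hom's. By \cite[\S4.3.4, \S4.3.6]{CGLN}, complexes of $\Q_p$-sheaves on the big pro-\'etale site of $\Spa(K)$ embed in ATVS's, compatibly with internal Hom's and condensed global sections. Thus, for complexes of $\Q_p$-sheaves $A,P\in\sd(\Spa K)$,
$$\uHom_{\ATVS}(A,P)=\uHom_{\Spa K}(A,P),\qquad\uHom^{\sm}_{\ATVS}(A,P)=\colim_{[L:K]<\infty}\uHom_{\Spa L}(A,P).$$
For $Y=\Spa(K)$, we let $\Rc(X_C,\LL)$ be the image of $\R f_!\LL$. By Lemma~\ref{pp}, this extends the definition used in \cite{CGLN}.

\section{Conjecture $C_{\st}$: de Rham case}
We now compute the right-hand side of Theorem~\ref{duality} for de Rham period sheaves.

\subsection{Relative period sheaves}
The construction of $\OB_{\dr}$ in \cite{Sch13}, completed for its filtration as in \cite{DLLZ}, makes sense on the $v$-site. Let $\Spa(A)\subset Y$ be an affinoid with \'etale coordinates $y_1,\dots,y_e$. Let $T\to\Spa(A)$ be affinoid perfectoid and let $\xi$ generate $F^1\B^+_{\dr}(T)$. Then $\OB^+_{\dr,Y}(T)$ is the completion of $\lim_nA\wh\otimes_K(\B^+_{\dr}(T)/\xi^n)$ along the kernel $J$ of its map to $\OO(T)$. By \'etaleness it equals $\B^+_{\dr}(T)[[y_i-\wt y_i]]$, for any lifts $\wt y_i\in\B^+_{\dr}(T)$ of the $y_i$. Completing $\sum_k\xi^{-k}J^{a+k}$ gives
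\begin{equation}\label{OB}
F^a\OB_{\dr,Y}(T)=\xi^a\,\B^+_{\dr}(T)[w_1,\dots,w_e]^\wedge_\xi,\qquad w_i=(y_i-\wt y_i)/\xi,\quad\nabla w_i=dy_i/\xi .
\end{equation}

Put $\ell=\log t$, so that $\sigma(\ell)=\ell+\log\chi(\sigma)$ with $\chi$ the cyclotomic character. Let $F^a\OB_{\pdr,Y}=F^a\OB_{\dr,Y}[\ell]$, and let $F^{-\infty}$ be the union of the $F^a$. For $Y=\Spa(K)$ this is $F^\bullet\BB_{\pdr}$.

Write $\OO\mathbb C=\gr^0\OB_{\dr}$. Locally, it is a direct sum of copies of $\wh\OO$. So all these sheaves are acyclic on the spaces $T$ above, and they are admissible by Lemma~\ref{examples}. Extend the $y_i$ to local coordinates on $X$. Then \eqref{OB} and the Poincar\'e lemma for polynomial rings in characteristic $0$ give, for $a\in\Z\cup\{-\infty\}$,
\begin{equation}\label{poincare}
f^*F^a\OB_{\pdr,Y}\xrightarrow{\ \sim\ }F^a(\OB_{\pdr,X}\otimes\Omega^\bullet_{X/Y}).
\end{equation}

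\subsection{The bundle $D_{\pdr}(\LL)$}
Let $K_n=K(\mu_{p^n})$ and $\Gamma_K={\rm Gal}(K_\infty/K)$. We recall the results of relative Sen theory that we need \cite[Th.~2.1, Prop.~2.8, Lemma~3.10]{LZ}, \cite[Th.~1.1]{Shi}.

The variety $X$ has a basis of affinoids $U=\Spa(A)$ with the following property. For $n\gg0$ there is a finite projective $A\otimes_KK_n$-module $H_n\subset H^0(U_{\wh K_\infty},\LL\otimes\OO\mathbb C)$, of the same rank as $\LL$ and stable under $\Gamma_K$. Its formation commutes with increasing $n$ and with rational localization. For each $a\in\Z$ and $n\gg0$,
$$\rg(\Gamma_K,H_n(a))\xrightarrow{\ \sim\ }\rg(U,\LL\otimes\OO\mathbb C(a)).$$
An open subgroup of $\Gamma_K$ acts on $H_n$ by $\exp(\log\chi(\cdot)\,\Theta)$. The eigenvalues of the Sen operator $\Theta$ are locally constant and algebraic over $K$; so $\Theta$ is killed by a nonzero polynomial over $K$.

The next result is a consequence of these facts; closely related constructions appear in \cite{Pet} and \cite{Wie}. Let $\nu$ be the projection from the $v$-site of $X$ to its analytic site.

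\begin{proposition}\label{Dpdr}
For $a\in\Z\cup\{-\infty\}$, the complex $F^aD_{\pdr}(\LL):=\R\nu_*(\LL\otimes F^a\OB_{\pdr,X})$ is a vector bundle in degree $0$. The quotient $\gr^aD_{\pdr}(\LL)$ is a vector bundle whose rank is the multiplicity of the eigenvalue $-a$ of $\Theta$. For $U$ as above and $\Sigma$ profinite,
\begin{equation}\label{param}
\rg(U\times\Sigma,\LL\otimes F^a\OB_{\pdr,X})\simeq\mathcal C(\Sigma,F^aD_{\pdr}(\LL)(U)).
\end{equation}
\end{proposition}
\begin{proof}
$\bullet$ \emph{Graded pieces.} By d\'evissage on the degree in $\ell$, we have $\rg(U,\LL\otimes\OO\mathbb C(a)[\ell])\simeq\rg(\Gamma_K,H_n(a)[\ell])$. An element $\sigma\neq1$ close to $1$ acts on $H_n(a)[\ell]$ by $\exp(\log\chi(\sigma)\,\Theta')$, where $\Theta'=\Theta+a+\partial_\ell$. So $\sigma-1$ is $\Theta'$ times an automorphism.

Write $H_n=H'\oplus H''$, with $\Theta+a$ nilpotent on $H'$ and invertible on $H''$. Then $\Theta'$ is bijective on $H''[\ell]$. On $H'[\ell]$ it is surjective, with kernel $\exp(-\ell(\Theta+a))H'$. After increasing $n$, the group $\Gamma_K$ acts semilinearly on this kernel through ${\rm Gal}(K_n/K)$. By Galois descent, $\rg(U,\LL\otimes\OO\mathbb C(a)[\ell])$ is a projective $A$-module in degree $0$, of the stated rank. Its formation commutes with rational localization.

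$\bullet$ \emph{Parameters.} The $A$-modules $H^i(U,\LL\otimes\OO\mathbb C(a))$ are finitely generated. By the graded form of the Poincar\'e lemma, so are the $H^i(U,\LL\otimes\wh\OO(a))$. Now $\LL\otimes\OO\mathbb C(a)$ and $\LL\otimes\OO\mathbb C(a)[\ell]$ are increasing unions of vector bundles $\mathcal M$ that are iterated extensions of sheaves $\LL\otimes\wh\OO(k)$.

The cohomology of such an $\mathcal M$ is computed by the \v Cech complex of an affinoid perfectoid pro-\'etale cover of $U$. This is a complex of Banach $A$-modules with finitely generated cohomology, so it is strict by the open mapping theorem. Passing to $U\times\Sigma$ applies $\mathcal C(\Sigma,-)$ to it. Hence
$$H^i(U\times\Sigma,\mathcal M)=H^i(U,\mathcal M)\otimes_A\mathcal C(\Sigma,A),$$
and this formula passes to the unions.

$\bullet$ \emph{Conclusion.} Choose $b$ such that $\Theta+a$ is invertible for $|a|\geq b$. For these $a$, the sheaf $\LL\otimes\OO\mathbb C(a)$ has no cohomology on $U\times\Sigma$. By completeness the same holds for $\LL\otimes F^b\OB_{\dr}$, and hence for $\LL\otimes F^b\OB_{\pdr}$. The proposition follows by descending induction on $a$, and by passing to the colimit for $a=-\infty$.
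\end{proof}

The connection of $\OB_{\pdr,X}$ induces an integrable connection on $D_{\pdr}(\LL)$ satisfying Griffiths transversality. For $\LL=\Q_p$ we get $\OO_X$ with the trivial filtration. If $\LL$ is de Rham, then $\LL\otimes\OB_{\dr}\simeq D_{\dr}(\LL)\otimes\OB_{\dr}$, so $D_{\pdr}(\LL)=D_{\dr}(\LL)$.

\subsection{The main theorem}
\begin{proof}[Proof of Theorem~\ref{mainA}]
(1) Theorem~\ref{duality}, \eqref{poincare} and \eqref{param} give, compatibly with $a$,
\begin{align*}
\uHom_Y(\R f_!\LL^\vee(d)[2d],F^a\OB_{\pdr,Y})&\simeq\rg(X,\LL\otimes f^*F^a\OB_{\pdr,Y})\\
&\simeq\rg\big(X,\LL\otimes F^a(\OB_{\pdr,X}\otimes\Omega^\bullet_{X/Y})\big)\\
&\simeq F^a\rg_{\dr}(X/Y,\LL).
\end{align*}
Each step is $\OO_Y$-linear and compatible with restriction to opens of $Y$. The formula in ATVS's follows from Section~\ref{atvs}.

For the connections, filter both sides of $f^*(\OB_{\pdr,Y}\otimes\Omega_Y^\bullet)\to\OB_{\pdr,X}\otimes\Omega^\bullet_X$ by the degree of forms coming from $Y$. On $\gr^i$ this map is \eqref{poincare} tensored with $\Omega^i_Y[-i]$. The boundary map from $\gr^0$ to $\gr^1$ is the connection of $\OB_{\pdr,Y}$ on the left. On the right it induces the Gauss--Manin connection, by the definition of the latter. We conclude by naturality of Theorem~\ref{duality} in $P$.

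(2) The complex $\R f_!\Q_p$ is a filtered colimit of the complexes $f_{U!}\Z_p\in\sd^{\geq0}(Y)$, so it is admissible by Lemma~\ref{examples}. By Theorem~\ref{loceq},
$$\R f_!\Q_p(d)[2d]\simeq(f_\natural\Q_p)^{\rm ad}=\Q_p[X]^{\rm ad}.$$
The functor $X\mapsto\Q_p[X]^{\rm ad}$ is symmetric monoidal, taking products over $Y$ to $\wh\otimes$. So the diagonal of $X$ makes $\R f_!\Q_p(d)[2d]$ a cocommutative coalgebra. For an admissible commutative $\Q_p$-algebra $P$, filtered or not, the convolution product on $\iHom(\Q_p[X]^{\rm ad},P)=f_*f^*P$ is the usual product. The two remaining steps in (1) are induced by morphisms of filtered commutative differential graded algebras, namely \eqref{poincare} and $\Omega^\bullet_{X/Y}\to\nu_*(\OB_{\pdr,X}\otimes\Omega^\bullet_{X/Y})$.
\end{proof}

\begin{remark}
Take $Y=\Spa(K)$ and apply $H^0\gr^0$. The topological $K$-algebra $\OO(X)$ is thus recovered from the coalgebra $\Rc(X_C,\Q_p(d))[2d]$. So this coalgebra determines $X$ among smooth affinoid or Stein varieties.
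\end{remark}

\section{Conjecture $C_{\st}$: Hyodo--Kato case}
Write $(-)^{\sm}=\colim_{[L:K]<\infty}\rg(G_L,-)$. Theorem~\ref{duality} and the proof of Theorem~\ref{mainA} give
\begin{equation}\label{start}
\mathbf D(X,\LL)\simeq\rg(X_C,\LL\otimes\BB_{\pFF})^{\sm},\qquad\rg_{\dr}(X,\LL)\otimes_K\overline K\simeq\rg(X_C,\LL\otimes\BB_{\pdr})^{\sm}.
\end{equation}
It remains to compare the two right-hand sides.

Let $\B=\OO(Y_{\FF})$. We use the following facts from \cite{CGN3} and \cite[\S1.1.1, \S2.1.1]{CGLN}. The ring $\B_{\pFF}$ contains $\B[\log[p^\flat]]$, and $\B_{\pFF}^{\sm}\simeq C^{\nr}$, $\B_{\pdr}^{\sm}\simeq\overline K$. As there, we fix a $G_K$-equivariant morphism of solid $\B$-algebras $\B_{\pFF}\to\B_{\pdr}$.

\subsection{Semistable charts}
Let $L/K$ be finite, with uniformizer $\varpi$ and residue field $k_L$. Put $W=W(k_L)$ and $L_0=W[1/p]$. Let $\sr^\square=W[T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}]$ and $u=T_0\cdots T_r$. A \emph{semistable chart} over $L$ is an affinoid $U=\Spa(R[1/p])$, with $R$ a $p$-complete and $p$-completely \'etale algebra over $(\OO_L\otimes_W\sr^\square)/(u-\varpi)$.

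Let $\sr$ be the $(p,u)$-completely \'etale lift of $R$ over $\sr^\square$, with Frobenius $T_i\mapsto T_i^p$. Let $\sr^{\rm PD}$ be the completed divided power envelope of $\sr\to R$.

Let $\wt U\to U_C$ be the perfectoid cover given by $p$-power roots $T_i^\flat$ with $T_0^\flat\cdots T_r^\flat=\varpi^\flat$. Its Galois group over $U$ is $\Gamma\rtimes G_L$, with $\Gamma\simeq\Z_p(1)^d$. Write $g(T_i^\flat)=\varepsilon^{c_i(g)}T_i^\flat$. The subgroup $G_L$ is cut out by $c_1=\dots=c_d=0$, so $c:=c_0|_{G_L}$ is the Kummer cocycle of $\varpi$. We map $\sr^{\rm PD}$ to $\mathbb A_{\rm cr}(\wt U)$ by $T_i\mapsto[T_i^\flat]$.

The following is Faltings's notion \cite{Fal} of a local system associated with a log $F$-isocrystal, written in coordinates.

\begin{definition}\label{lst}
The local system $\LL$ is \emph{semistable} on $U$ if there are:
\begin{itemize}
\item a finite projective $\sr^{\rm PD}[1/p]$-module $E$ with an isomorphism $\varphi^*E\simeq E$;
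\item commuting derivations $\nabla_i$ of $E$ over $T_i\partial/\partial T_i$, for $0\leq i\leq d$, that preserve a finitely generated lattice and satisfy $\nabla_i\varphi=p\varphi\nabla_i$;
\item a $\varphi$-equivariant isomorphism $\LL\otimes\BB_{\rm cr}\simeq E\otimes\BB_{\rm cr}$ over $\wt U$, under which $g\in\Gamma\rtimes G_L$ acts by $\exp(t\sum_ic_i(g)\nabla_i)\otimes g$.
\end{itemize}
It is \emph{locally semistable} on $X$ if the charts \'etale over $X$ on which it is semistable form a basis of $X_{\text{\'et}}$.
\end{definition}

For an integer $\rho\geq1$, put $O_\rho=L_0\langle u/p^\rho\rangle$ and $E_\rho=E\otimes(\sr\wh\otimes_{W[[u]]}O_\rho)$. A lift of a $k_L$-basis of $R/\varpi$ is an orthonormal basis of $\sr\wh\otimes O_\rho$. So $E_\rho$ is a direct summand of a topologically free $O_\rho$-module. We norm it so that $\|\nabla_i\|\leq1$.

Put $\vartheta_i=\nabla_i-\nabla_0$ for $1\leq i\leq r$, and $\vartheta_i=\nabla_i$ for $i>r$. The relative log de Rham complex ${\rm DR}_\rho$ is the Koszul complex of $\vartheta_1,\dots,\vartheta_d$ on $E_\rho$. It carries the operator $\nabla:=\nabla_0$ and a Frobenius, equal to $p^i\varphi$ in degree $i$. The \emph{Hyodo--Kato complex} is
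$$\rg_{\hk}(U,E):={\rm DR}_1/u,$$
with monodromy $\nabla/[L:L_0]$.

\subsection{Preliminary computations}
\subsubsection{Regular systems}
A \emph{system} is a family $M=(M_I)$ of $G_L$-equivariant solid $\B_I$-complexes, contravariant in the closed annulus $Y_I\subset Y_{\FF}$. We define $M_I$ for open $I$, and $M(Y_{\FF})$, by passing to the limit. Fix a closed annulus $Y_{I_0}$ containing the point $\infty$, cut out by $\xi$. Set
$$M_{\pFF}=\colim_{L',m}\Big(\lim_IM_I\otimes_{\B_I}\B^{I,\leq m}_{{\rm uni},L'}\Big)[1/t],\qquad M_{\pdr}=(M_{I_0})^\wedge_\xi[1/t][\ell].$$
For $U$ quasi-compact over $L$, the system $M(U,\LL):=(\rg(U_C,\LL\otimes\BB_I))_I$ gives in this way $\rg(U_C,\LL\otimes\BB_{\pFF})$ and $\rg(U_C,\LL\otimes\BB_{\pdr})$.

There are natural maps
\begin{equation}\label{zigzag}
M_{\pFF}\longleftarrow M(Y_{\FF})\otimes^\square_\B\B_{\pFF}\longrightarrow M_{\pdr}.
\end{equation}
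We call $M$ \emph{regular} if the left map, and the resulting map $M_{\pFF}^{\sm}\otimes_{C^{\nr}}\overline K\to M_{\pdr}^{\sm}$, are quasi-isomorphisms. We call $M$ \emph{negligible} if one power of $t$ kills all the $H^i(M_I)$.

\begin{lemma}\label{regular}
Regular systems form a thick subcategory. It contains the negligible systems, and the systems $(H\wh\otimes_{L_0}\B_I)_I$ for $H$ a bounded complex of Banach spaces with trivial Galois action.
\end{lemma}
\begin{proof}
All the functors involved are exact, and the terms of \eqref{zigzag} vanish on negligible systems. For a Banach space $H$, the functor $H\otimes^\square-$ is exact, and on Fr\'echet spaces it commutes with countable derived limits and with $\mathcal C(G_L^n,-)$ \cite[App.~A]{Bos}. So for the last systems, \eqref{zigzag} becomes $H\otimes^\square\B_{\pFF}=H\otimes^\square\B_{\pFF}\to H\otimes^\square\B_{\pdr}$. Applying $(-)^{\sm}$ gives $H\otimes_{L_0}C^{\nr}\to H\otimes_{L_0}\overline K$.
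\end{proof}

Put $\mu=[\varepsilon]-1$. Given $\rho$, call $I$ \emph{small} if $|[\varpi^\flat]|\leq|p|^\rho$ and $|\mu|\leq|p|^2$ on $Y_I$. Then $O_\rho$ maps to $\B_I$ by $u\mapsto[\varpi^\flat]$, and $t/\mu$ is a unit of $\B_I^\circ$. Small annuli are stable under shrinking and under Frobenius, and every closed annulus becomes small after a power of Frobenius. Hence a Frobenius equivariant system, or a morphism of such, is determined by its restriction to small $I$, and can be constructed there.

\subsubsection{$(\varphi,\nabla)$-complexes}
A \emph{$(\varphi,\nabla)$-complex} is a bounded complex $H$ of $L_0$-Banach spaces with a continuous semilinear endomorphism $\varphi$ and a linear endomorphism $\nabla$, such that $\|\nabla\|\leq1$ and $\nabla\varphi=p\varphi\nabla$. It is \emph{invertible} if $\varphi$ is a quasi-isomorphism. Since $L_0$ is discretely valued, quasi-isomorphisms of bounded complexes of Banach spaces are homotopy equivalences.

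For small $I$, let $\sh(H)_I=H\wh\otimes_{L_0}\B_I$, with $g\in G_L$ acting by $\exp(c(g)t\nabla)\otimes g$. This action commutes with $\varphi\otimes\varphi$. So $\sh$ is an exact functor from invertible complexes, up to quasi-isomorphism, to Frobenius equivariant systems.

For $\lambda>0$, let $S_\lambda(H)$ be the complex of sequences $(x_n)_{n\geq0}$ in $H$ with $\sup_n\lambda^{-n}\|x_n\|<\infty$. On the $n$-th term, we let $L_0$ act through $\varphi^{-n}$, $\varphi$ act by $\varphi$, and $\nabla$ act by $p^n\nabla$. Set
$$H^{[\lambda]}:=\fib\big(S_\lambda(H)\to S_\lambda(H),\ (x_n)\mapsto(x_n-\varphi x_{n+1})\big).$$
This is a $(\varphi,\nabla)$-complex, exact in $H$, and $(x_n)\mapsto x_0$ is a morphism $H^{[\lambda]}\to H$.

\begin{lemma}\label{dwork}
\begin{enumerate}
\item If $\lambda^n\|\varphi^n\|\to0$, then $H^{[\lambda]}$ is acyclic.
\item If $H$ is invertible and $\lambda\gg0$, then $H^{[\lambda]}\to H$ is a quasi-isomorphism.
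\item Up to quasi-isomorphism, every invertible complex lies in the thick subcategory generated by the invertible complexes with $\nabla=0$.
\item If $H$ is invertible, then $\sh(H)$ is regular and $\sh(H)^{\sm}_{\pFF}\simeq H\otimes_{L_0}C^{\nr}$. This respects $\varphi$ and takes $N$ to $\nabla/[L:L_0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The left shift has norm at most $\lambda$, so a geometric series inverts the defining map.

(2) The kernel of the surjection $H^{[\lambda]}\to H$ is the fibre of $\tau-\varphi$ on $S_\lambda(H)$, where the right shift $\tau$ has norm at most $\lambda^{-1}$. Let $\psi$ be a homotopy inverse of $\varphi$. Then $\psi(\varphi-\tau)$ and $(\varphi-\tau)\psi$ are homotopic to $1-\psi\tau$, which is invertible if $\lambda>\|\psi\|$.

(3) Fix $\lambda$ as in (2). Let $H\{n\}$ be $H$ with Frobenius $p^n\varphi$, so that $\nabla^n:H\to H\{n\}$ is a morphism. Its composite with $H^{[\lambda]}\to H$ factors through $H\{n\}^{[\lambda]}$, which is acyclic for $n\gg0$ by (1). So $\nabla^n$ is zero in the derived category, and $H$ is a retract of $\fib(\nabla^n)$. The latter is an iterated extension of twists of $\fib(\nabla:H\to H\{1\})$.

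It suffices to show that $\fib(\nabla)$ is naturally quasi-isomorphic to the same complex with the zero operator in place of $\nabla$. Consider the complex of series $\sum_kx_kz^k/k!$ with $(x_k)$ bounded in $H$, where $\varphi(z)=pz$. Form the Koszul complex of $\partial_z$ and $\nabla$ on it, and make this a $(\varphi,\nabla)$-complex using the operator $\partial_z$. On our series, $\partial_z$ and $\partial_z-\nabla$ are surjective, with kernels $H$ and $\exp(z\nabla)H$. These kernels give two copies of $\fib(\nabla)$ mapping quasi-isomorphically to the Koszul complex, and $\partial_z$ acts on them by $0$ and by $\nabla$ respectively.

(4) Regularity follows from (3) and Lemma~\ref{regular}. Give the polynomial complex $H[z]_{\leq m}$ the operator $\nabla+\partial_z$. Putting $z=\log[\varpi^\flat]$ identifies $\sh(H[z]_{\leq m})$ with $\sh(H)\otimes_\B\B[z]_{\leq m}$, since $g(z)=z+c(g)t$. Let $H^\natural$ be the fibre of $\nabla+\partial_z$ on $H[z]$. The last paragraph of (3), applied to each $H[z]_{\leq m}$, gives the right arrow in
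$$H\otimes_{L_0}C^{\nr}\xleftarrow{\ z\mapsto0\ }H^\natural\otimes_{L_0}C^{\nr}\longrightarrow\sh(H)^{\sm}_{\pFF}.$$
Both arrows are natural, exact in $H$, and quasi-isomorphisms if $\nabla=0$. By (3), they are always quasi-isomorphisms. Finally, $N=-\partial_z/[L:L_0]$, and $-\partial_z$ is homotopic to $\nabla$ on $H^\natural$.
\end{proof}

\subsection{The local comparison}
\begin{proposition}\label{local}
Let $\LL$ be semistable on the chart $U$. Then $H_0:=\rg_{\hk}(U,E)$ is invertible, and $M(U,\LL)$ is linked to $\sh(H_0)$ by morphisms of Frobenius equivariant systems with negligible cones.
\end{proposition}
\begin{proof}
We index the monomials $T^a$ with $\min_{i\leq r}a_i=0$ by their weights $b=(b_1,\dots,b_d)$, where $b_i=a_i-a_0$ for $i\leq r$ and $b_i=a_i$ for $i>r$.

$\bullet$ \emph{Frobenius.} These monomials form a basis of $\sr^\square/u$. Decompose $\sr^\square/u$ according to $\beta=b\bmod p$; the part $\beta=0$ is the image of $\varphi$. By \'etaleness, $E_1/u\simeq(\sr^\square/u)\otimes_{\varphi,\sr^\square/u}(E_1/u)$, so $H_0$ decomposes accordingly. Frobenius maps $H_0$ isomorphically onto the part $\beta=0$. On the part $\beta$, the operator $\vartheta_i$ is congruent to $\beta_i$ modulo $p$ on a lattice. So the parts $\beta\neq0$ are acyclic, and $H_0$ is invertible.

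$\bullet$ \emph{Dwork's trick.} Let $H=({\rm DR}_1)^{[\lambda]}$ with $\lambda\gg0$. Since $\varphi^n(ux)=u^{p^n}\varphi^n(x)$, Lemma~\ref{dwork}(1) applies to $u{\rm DR}_1$. Together with Lemma~\ref{dwork}(2), this shows that $H\to H_0^{[\lambda]}\to H_0$ are quasi-isomorphisms.

Let $Q$ be the cone of the linearization $H\wh\otimes_{L_0}O_1\to{\rm DR}_1$. Its terms are direct summands of topologically free $O_1$-modules, and $Q/u$ is contractible. Lift a contraction to $s$, so that $ds+sd=1+u\theta$ with $\theta$ bounded. This operator becomes invertible over $O_\rho$ for $\rho\gg0$. Fix such a $\rho$. For small $I$ we get quasi-isomorphisms
\begin{equation}\label{step2}
\sh(H_0)_I\xleftarrow{\ \sim\ }\sh(H)_I\xrightarrow{\ \sim\ }{\rm DR}_\rho\wh\otimes_{O_\rho}\B_I .
\end{equation}
They commute with $\varphi$ and with $G_L$, which acts on each term by $\exp(c(g)t\nabla)\otimes g$.

$\bullet$ \emph{The toric computation.} Let $I$ be small. The sheaf $E\otimes\BB_I$ descends from $\wt U$ to a Frobenius equivariant lattice $\mathcal N_I\subset\LL\otimes\BB_I[1/t]$. The isomorphism of Definition~\ref{lst} and its inverse are defined over $t^{-k}\BB_{\rm cr}^+$ for some $k$. Hence $t^k\mathcal N_I\subset\LL\otimes\BB_I\subset t^{-k}\mathcal N_I$, with $k$ independent of $I$. We may thus replace $M(U,\LL)_I$ by
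$$\rg(U_C,\mathcal N_I)=\rg(\Gamma,E\otimes\B_I(\wt U)).$$

Now allow exponents $a_i\in\Z[1/p]$ and group the monomials according to $b\bmod\Z^d$, as in \cite[\S3]{CK}. This gives
$$E\otimes\B_I(\wt U)=\wh{\bigoplus}_\alpha V_\alpha,\qquad\alpha\in(\Z[1/p]\cap[0,1))^d,\qquad V_0=E_\rho\wh\otimes_{O_\rho}\B_I .$$
Let $\gamma_1,\dots,\gamma_d$ be the basis of $\Gamma$ dual to $c_1,\dots,c_d$. On $V_\alpha$ we have
$$\gamma_i=[\varepsilon^{\alpha_i}]\exp(t(\vartheta_i-\alpha_i)),\qquad\|\vartheta_i-\alpha_i\|\leq1 .$$
If $\alpha_i\neq0$, then $\mu/([\varepsilon^{\alpha_i}]-1)$ is a multiple in $\mathbf A_{\inf}$ of $\mu/\varphi^{-1}(\mu)$, so it is topologically nilpotent. Hence $\gamma_i-1$ is $[\varepsilon^{\alpha_i}]-1$ times an isometric automorphism. For $\alpha\neq0$, multiplication by $\mu$ on the Koszul complex of the $\gamma_i-1$ on $V_\alpha$ is therefore null-homotopic, by a homotopy of norm at most $1$. So $t$ kills the cone of
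$$\rg(\Gamma,V_0)\to\rg(U_C,\mathcal N_I).$$

On $V_0$ the action of $\Gamma$ is analytic, with $\log\gamma_i=t\vartheta_i$. The Lazard map $\rg(\Gamma,V_0)\to\rg({\rm Lie}\,\Gamma,V_0)$ commutes with $\varphi$ and $G_L$ by naturality. On Koszul complexes it is multiplication by the units $\log\gamma_i/(\gamma_i-1)$, so it is a quasi-isomorphism. Finally, multiplication by $t^i$ in degree $i$ is a map
$${\rm DR}_\rho\wh\otimes_{O_\rho}\B_I\to\rg({\rm Lie}\,\Gamma,V_0)=V_0\otimes{\textstyle\bigwedge^\bullet}(\Z_p(-1)^d).$$
It commutes with $\varphi$ and $G_L$, and $t^d$ kills its cone.

Combined with \eqref{step2}, this gives equivariant maps $\sh(H_0)_I\to\rg(U_C,\mathcal N_I)$ for small $I$, whose cones are killed by a fixed power of $t$. They extend to all $I$ by Frobenius. The bound on the cones persists because $\varphi(t)=pt$.
\end{proof}

\subsection{The main theorem}
\begin{proof}[Proof of Theorem~\ref{mainB}]
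Claim (2) follows from \eqref{start}, Proposition~\ref{local} and Lemma~\ref{dwork}(4). The last two results also show that $M(U,\LL)$ is regular for every chart $U$ on which $\LL$ is semistable. We now prove (1).

$\bullet$ \emph{The quasi-compact case.} If $U$ is a chart over $L$, then $U\times_KC$ is a finite union of base changes of charts, indexed by the $K$-embeddings of $L$. So \eqref{zigzag} defines a $G_K$-equivariant map
$$\rg(U\times_KC,\LL\otimes\BB_{\pFF})\to\rg(U\times_KC,\LL\otimes\BB_{\pdr}).$$
It does not involve the coordinates, so it is natural for all morphisms of charts over $X$. Both sides are \'etale hypersheaves in $U$, and our charts form a basis. Hence the map extends uniquely to all $U$ \'etale over $X$.

By \eqref{start}, it induces the map in (1), which is a quasi-isomorphism on charts. A quasi-compact $X$ has a hypercover by finite disjoint unions of charts. Since filtered colimits commute with totalizations in $\sd^{\geq0}$, claim (1) holds for $X$.

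$\bullet$ \emph{The finite rank case.} Choose a countable affinoid cover of $X$ and let $X_n$ be the union of its first $n$ members. We drop $\LL$ from the notation for de Rham cohomology. The \v Cech--de Rham complex of $X$ is a complex of Fr\'echet spaces with finite-dimensional cohomology, so it is strict. A cocycle that is exact on every $X_n$ is a limit of coboundaries, hence a coboundary. It follows that $H^i_{\dr}(X)$ embeds in $H^i_{\dr}(X_n)$ for $n\gg0$, also as a condensed space. By the Milnor sequence,
\begin{equation}\label{milnor}
H^i_{\dr}(X)=\lim_nH^i_{\dr}(X_n),\qquad\R^1\lim_nH^i_{\dr}(X_n)=0 .
\end{equation}

Let $L/K$ be finite Galois. Let $e_L$ be the projector of the smooth representation $H^i\mathbf D(X_n,\LL)$ onto the invariants of the inertia subgroup of $G_L$. It is $C^{\nr}$-linear and commutes with $G_K$. By the quasi-compact case, $e_L\otimes1$ descends to a projector $e_L$ of $H^i_{\dr}(X_n)$, compatible with $n$. Every class is fixed by $e_L$ for $L$ large. Galois descent gives
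$$H^i(X_{n,L},\LL\otimes\BB_{\pFF})\otimes_{L_0}L\simeq e_LH^i_{\dr}(X_n)\otimes_KL .$$
By \eqref{milnor} we can pass to the limit over $n$, and obtain the same formula for $X$. As $H^i_{\dr}(X)$ is finite-dimensional and embeds in some $H^i_{\dr}(X_n)$, the projector $e_L$ is the identity on it for $L$ large. Taking the colimit over $L$ finishes the proof.
\end{proof}

\end{document}
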